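\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\tr}{\boldsymbol{t}_\Sigma}
\newcommand{\Vt}{\widetilde{V}}
\newcommand{\HV}{H_{\widetilde{V}\delta_\Sigma}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\sfl}{sf}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{proposition}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Approximation of general $\delta$-shell potentials]{Approximation of Dirac operators with general $\boldsymbol{\delta}$-shell potentials in the norm resolvent sense: a topological characterization}
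\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which two and three-dimensional Dirac operators with a noncritical $\delta$-shell potential $\Vt\delta_\Sigma$ are norm resolvent limits of Dirac operators with regular potentials supported near $\Sigma$. Here $\Sigma$ is a compact $C^2$-hypersurface and $\Vt$ is a continuous Hermitian matrix function of arbitrary size and structure. An approximation exists if and only if an explicit class in $H^{\theta-2}(\Sigma;\Z)$ vanishes, where $\theta$ is the space dimension. In that case smooth electrostatic, Lorentz scalar, and magnetic potentials suffice. In the plane the criterion is an inequality for the four coupling parameters, and it fails on an open set of them. In three dimensions every noncritical interaction on a topological sphere can be approximated, while on a torus this is false.
\end{abstract}

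\maketitle

\section{Introduction}

The motion of a relativistic particle of spin $1/2$, and likewise that of a low-energy electron in graphene, is governed by a Dirac operator. When an external field is concentrated near a curve or a surface $\Sigma$, it is customary to replace it by a $\delta$-shell potential and to work with the formal expression
\begin{equation}\label{eq_formal}
\HV=H+\Vt\delta_\Sigma,\qquad H=-i(\alpha\cdot\nabla)+m\beta ,
\end{equation}
where $m\in\R$ and $\Vt$ is a Hermitian matrix function on $\Sigma$. Self-adjointness and spectra of such operators are treated, for example, in \cite{AMV14,BHOP20,BHSS22,BHT23,CLMT21,R22}.

The purpose of this paper is to decide for which $\Vt$ this idealization is justified, in the sense that $\HV$ is a norm resolvent limit of operators $H+V$ with bounded potentials $V$ supported near $\Sigma$. Strong resolvent convergence is too weak for this, because the approximating operators may then have spectrum of which no trace remains in the limit. In one dimension norm resolvent approximations were obtained in \cite{S89,T20}. In higher dimensions strong resolvent convergence was proved in \cite{BHT23,CLMT21,MP18,Z23}. The first norm resolvent results are due to Behrndt, Holzmann, and Stelzer-Landauer, who treated general but small matrices $\Vt$ in \cite{BHS23}, and electrostatic and Lorentz scalar interactions in \cite{BHS25}. Confining interactions of the latter type were added in \cite{SL25}.

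We now fix the setting. Let $\theta\in\{2,3\}$ be the dimension and $N=2\theta-2$. Let $\Omega_+\subset\R^\theta$ be a bounded open set with $C^2$-boundary $\Sigma$ and outer unit normal $\nu$, and put $\Omega_-=\R^\theta\setminus\overline{\Omega_+}$. We write
\[
\Omega_\varepsilon=\{y+t\nu(y):y\in\Sigma,\ |t|<\varepsilon\}
\]
and fix $\varepsilon_1>0$ such that $(y,t)$ are $C^1$-coordinates on $\Omega_{\varepsilon_1}$. For a function $u=u_+\oplus u_-$ with one-sided traces $\tr^\pm u$ we set
\[
[u]=i(\alpha\cdot\nu)(\tr^+u-\tr^-u),\qquad \{u\}=\tfrac12(\tr^+u+\tr^-u).
\]
The operator in \eqref{eq_formal} acts as $-i(\alpha\cdot\nabla)+m\beta$ in $\Omega_\pm$ and has the domain
\begin{equation}\label{eq_dom}
\dom\HV=\big\{u\in\mathcal D:[u]+\Vt\{u\}=0\big\},
\end{equation}
where $\mathcal D\supset H^1(\R^\theta\setminus\Sigma;\C^N)$ is the space of functions with $L^2$-traces from Section~\ref{sec_not}~\eqref{it_D}. In \cite{BHS23,BHS25} the same condition is imposed on $H^1(\R^\theta\setminus\Sigma;\C^N)$. That operator is a restriction of the symmetric operator defined by \eqref{eq_dom}, so the two agree whenever the former is self-adjoint. The larger space allows us to admit merely continuous $\Vt$.

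For compact $\Sigma$ the closest earlier result reads as follows.

\begin{theo}[{\cite[Corollary~2.7]{BHS25}}]\label{theo_known}
Let $\Vt=\widetilde\eta I_N+\widetilde\tau\beta$ with $\widetilde\eta,\widetilde\tau\in C^1(\Sigma;\R)$. Assume that $|\widetilde\eta^{\,2}-\widetilde\tau^{\,2}|<4$ on all of $\Sigma$, or that $|\widetilde\eta^{\,2}-\widetilde\tau^{\,2}|>4$ on all of $\Sigma$. Then there are bounded Hermitian potentials $V_\varepsilon$, vanishing outside $\Omega_\varepsilon$, such that $H+V_\varepsilon\to\HV$ in the norm resolvent sense as $\varepsilon\to0$.
\end{theo}

These potentials arise by squeezing a fixed profile in the normal direction. By \cite[Section~3]{BHS25} squeezing can fail for large coupling. Such a failure concerns one particular family of potentials, and it leaves open whether a different family would converge.

Our answer is expressed in terms of the Hermitian matrix
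\begin{equation}\label{eq_p}
\mathfrak p(y,\xi)=\Vt(y)+2\,\alpha\cdot\xi,\qquad (y,\xi)\in S\Sigma ,
\end{equation}
where $\pi:S\Sigma\to\Sigma$ is the bundle of unit tangent vectors. We call $\Vt$ \emph{noncritical} if $\mathfrak p$ is invertible everywhere. This is the ellipticity condition of the transmission problem, and for $\Vt=\widetilde\eta I_N+\widetilde\tau\beta$ it is the usual condition $\widetilde\eta^{\,2}-\widetilde\tau^{\,2}\ne4$. The positive spectral subspaces of $\mathfrak p$ then form a vector bundle $E_+(\mathfrak p)$ over $S\Sigma$. To any complex vector bundle $E$ over $S\Sigma$ we assign a class $\mathfrak a(E)\in H^{\theta-2}(\Sigma;\Z)$ as follows.
\begin{itemize}
\item For $\theta=2$ it is the locally constant function $\rank E_{(y,\mathbf t(y))}-\rank E_{(y,-\mathbf t(y))}$, where $\mathbf t=(-\nu_2,\nu_1)$.
\item For $\theta=3$ it is the fibre integral $\pi_*c_1(E)$. Its value on a simple closed curve $\gamma\subset\Sigma$ is the Chern number of $E$ over the torus $\pi^{-1}(\gamma)$.
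\end{itemize}
We call $\mathfrak a(\Vt):=\mathfrak a(E_+(\mathfrak p))$ the \emph{anomaly} of $\Vt$.

The main result, Theorem~\ref{theo_main}, states that a noncritical operator $\HV$ can be approximated in the norm resolvent sense if and only if
\[
\mathfrak a(\Vt)=0 .
\]
If the anomaly vanishes, then smooth electrostatic, Lorentz scalar, and magnetic potentials in an arbitrarily thin layer suffice, whatever the size and matrix structure of $\Vt$. If it does not vanish, then no bounded Hermitian potentials in a tubular neighbourhood will do. Corollaries~\ref{cor_2d} and~\ref{cor_3d} make the criterion explicit. For Lipschitz coefficients they settle all interactions in the plane, and all combinations of electrostatic, Lorentz scalar, and anomalous magnetic interactions in space, the critical ones included. In contrast to \cite{BHS23,BHS25} we do not treat unbounded $\Sigma$, and we give no bound on the size of the potential needed for a given accuracy.

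The necessity of the condition is proved by inserting a magnetic flux and computing a spectral flow. Spectral flows of this kind were studied for local boundary conditions in \cite{GL15,P13}. The main work lies in the sufficiency. We first discretize the boundary integral equation of $\HV$. The vanishing of the anomaly allows us to stabilize the discretization by a Hermitian short-range term. This is an analogue of Wilson's term for lattice fermions \cite{W77}, and the obstruction is an analogue of the Nielsen--Ninomiya theorem \cite{NN81}. We then realize the discrete system as the multiple scattering system, in the sense of Foldy \cite{F45}, of an array of tiny resonant potentials. The use of zero energy resonances is familiar from point interactions \cite{AGHH05}, and the idea that local media can imitate nonlocal couplings is known in homogenization \cite{CS02}.

The paper is organized as follows. After the notation in Section~\ref{sec_not}, we state the main theorem in Section~\ref{sec_main}, reduce it to the results of the later sections, and derive its corollaries. Section~\ref{sec_counter} contains the obstructions and examples. The approximating potentials are constructed in Section~\ref{sec_constr}, and Appendix~\ref{sec_app} reduces general matrix potentials to the three physical types.

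\subsection{Notations and assumptions}\label{sec_not}
\begin{enumerate}[(i)]
\item $C$ denotes a positive constant whose value may vary. Scalar products are linear in the first argument. We usually omit the target space from the notation for function spaces. For operators, $O(\cdot)$ and $o(\cdot)$ refer to the operator norm. Norm resolvent convergence is preserved when a fixed bounded self-adjoint operator is added, so the value of $m$ is at our disposal.

\item With the Pauli matrices $\sigma_j$ we put $(\alpha_1,\alpha_2,\beta)=(\sigma_1,\sigma_2,\sigma_3)$ for $\theta=2$, and $\alpha_j=\left(\begin{smallmatrix}0&\sigma_j\\ \sigma_j&0\end{smallmatrix}\right)$, $\beta=I_2\oplus(-I_2)$ for $\theta=3$. We write $\alpha\cdot x=\sum_j\alpha_jx_j$ for $x\in\C^\theta$, and $D=-i(\alpha\cdot\nabla)$. The first standard basis vector of $\C^N$ is $e_1$.

\item For $z\in\C\setminus\R$ let $R_z=(D-z)^{-1}$ and let $G_z$ be its convolution kernel. Let $G_0(x)=i|S^{\theta-1}|^{-1}|x|^{-\theta}\alpha\cdot x$ be the fundamental solution of $D$; it satisfies $G_0(x)^*=G_0(-x)$. By the explicit formulas in \cite[Section~4.1]{BHS25}, $G_{i\delta}(x)=\delta^{\theta-1}G_i(\delta x)\to G_0(x)$ locally uniformly in $x\ne0$ as $\delta\downarrow0$, and
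\begin{equation}\label{eq_G}
|G_{i\delta}(x)|\le C|x|^{1-\theta},\qquad|\nabla G_{i\delta}(x)|\le C|x|^{-\theta},\qquad\delta\ge0 .
\end{equation}
The operator $\Phi_z\varphi=G_z*(\varphi\delta_\Sigma)$ is compact from $L^2(\Sigma)$ to $L^2(\R^\theta)$, and $\Phi_{\overline z}^*=\tr R_z$. It maps $H^{1/2}(\Sigma)$ into $H^1(\R^\theta\setminus\Sigma)$. The principal value operator $\mathcal C_z$ on $\Sigma$ with kernel $G_z(x-y)$ is bounded in $L^2(\Sigma)$, and $[\Phi_z\varphi]=\varphi$, $\{\Phi_z\varphi\}=\mathcal C_z\varphi$. See \cite{AMV14,BHSS22} and \cite[Section~4.1]{BHS25}.

\item\label{it_D} We put $\mathcal D=H^1(\R^\theta)+\Phi_iL^2(\Sigma)$. Equivalently, $u\in L^2(\R^\theta)$ lies in $\mathcal D$ if $Du=f+\varphi\delta_\Sigma$ with $f\in L^2(\R^\theta)$ and $\varphi\in L^2(\Sigma)$. Then $\varphi=[u]$, and we write $f=D_{\rm reg}u$. Multiplication by a smooth compactly supported function preserves $\mathcal D$ and commutes with the traces. The divergence theorem and the density of $H^{1/2}(\Sigma)$ in $L^2(\Sigma)$ give
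\begin{equation}\label{eq_green}
\langle D_{\rm reg}u,v\rangle-\langle u,D_{\rm reg}v\rangle=\langle\{u\},[v]\rangle_{L^2(\Sigma)}-\langle[u],\{v\}\rangle_{L^2(\Sigma)},\quad u,v\in\mathcal D .
\end{equation}

\item We equip $\Sigma$ with a compatible $C^\infty$-structure and identify covectors with tangent vectors. Let $\mathfrak A$ be the norm closure of the classical pseudodifferential operators of order zero in $L^2(\Sigma)$, with matrix coefficients of the size required by the context. This is a $C^*$-algebra. The principal symbol extends to a $*$-homomorphism from $\mathfrak A$ onto the continuous matrix functions on $S\Sigma$, and its kernel consists of the compact operators \cite{See65}. For a continuous invertible Hermitian matrix function $\mathfrak q$ we denote its positive and negative spectral bundles by $E_\pm(\mathfrak q)$.
\end{enumerate}

\section{A necessary and sufficient condition for the approximation of Dirac operators with $\delta$-shell potentials}\label{sec_main}

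The following theorem is the main result of the paper.

\begin{theo}\label{theo_main}
Let $\Vt\in C(\Sigma;\C^{N\times N})$ be Hermitian and noncritical. Then $\HV$ is self-adjoint, and the following statements are equivalent.
\begin{enumerate}[\upshape(i)]
\item $\mathfrak a(\Vt)=0$.
\item There are potentials
\[
V_\varepsilon=\eta_\varepsilon I_N+\tau_\varepsilon\beta+\alpha\cdot A_\varepsilon,\qquad \eta_\varepsilon,\tau_\varepsilon\in C_0^\infty(\Omega_\varepsilon;\R),\quad A_\varepsilon\in C_0^\infty(\Omega_\varepsilon;\R^\theta),
\]
such that $H+V_\varepsilon\to\HV$ in the norm resolvent sense as $\varepsilon\to0$.
\item There are $\varepsilon_0\in(0,\varepsilon_1)$ and Hermitian $V_k\in L^\infty(\R^\theta;\C^{N\times N})$, vanishing outside $\Omega_{\varepsilon_0}$, such that $H+V_k\to\HV$ in the norm resolvent sense as $k\to\infty$.
\end{enumerate}
\end{theo}

Both directions of the proof use a Birman--Schwinger operator, which we introduce in two preparatory lemmas. Since $\Vt$ need not be invertible, we factorize it as
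\[
\Vt=F^*JF,\qquad F=\frac12\begin{pmatrix}I_N+\Vt\\ I_N-\Vt\end{pmatrix},\qquad J=I_N\oplus(-I_N),
\]
and we put $\mathfrak b(y,\xi)=J+\frac12F(y)(\alpha\cdot\xi)F(y)^*$ on $S\Sigma$.

\begin{lemma}\label{lem_symbol}
\begin{enumerate}[\upshape(i)]
\item A bundle $E$ over $S\Sigma$ satisfies $\mathfrak a(E)=0$ if and only if $E\cong\pi^*E_0$ for a bundle $E_0$ over $\Sigma$.
\item $\mathcal C_z$ belongs to $\mathfrak A$ and has the symbol $\frac12\alpha\cdot\xi$.
\item If $\Vt$ is noncritical, then $\mathfrak b$ is invertible and $\mathfrak a(E_-(\mathfrak b))=\mathfrak a(\Vt)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Complex vector bundles over a compact manifold of dimension at most three are classified by their rank and first Chern class. This proves the claim for $\theta=2$. For $\theta=3$ one uses in addition the exactness of the Gysin sequence $H^2(\Sigma;\Z)\xrightarrow{\pi^*}H^2(S\Sigma;\Z)\xrightarrow{\pi_*}H^1(\Sigma;\Z)$.

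(ii) Take a local $C^2$-parametrization $\phi$ with area element $j$. The kernel of $\mathcal C_z$ differs from $G_0(\phi'(x)(x-y))j(x)$ by a weakly singular kernel, which defines a compact operator. The remaining kernel is continuous in $x$, and it is smooth, odd, and homogeneous of degree $1-\theta$ in $x-y$. Mollifying $\phi'$ and $j$ gives classical pseudodifferential operators which converge in norm \cite{CZ57}. The symbol is the Fourier transform of the restriction of $G_0$ to the tangent space, which equals $\alpha\cdot\xi/(2|\xi|)$.

(iii) Taking the two Schur complements of $\left(\begin{smallmatrix}J&F\\ F^*&-2\alpha\cdot\xi\end{smallmatrix}\right)$ shows that $\mathfrak b\oplus(-2\alpha\cdot\xi)$ and $J\oplus(-\mathfrak p)$ are congruent, continuously on $S\Sigma$. Hence $\mathfrak b$ is invertible and
\[
E_-(\mathfrak b)\oplus E_+(\alpha\cdot\xi)\cong\C^N\oplus E_+(\mathfrak p).
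\]
The invertible matrices $\cos(s)\,\alpha\cdot\xi+\sin(s)\beta$ connect $\alpha\cdot\xi$ to $\beta$, so $E_+(\alpha\cdot\xi)$ is trivial. Since $\mathfrak a$ is additive, the claim follows.
\end{proof}

We need $\delta$-shell perturbations of two kinds of self-adjoint operators $K=D+Q$ in $L^2(O)$, where $Q$ is a bounded Hermitian potential. Either $O=\R^\theta$ and $\dom K=H^1(\R^\theta)$, or $O\supset\Sigma$ is a bounded open set with smooth boundary and outer normal $\nu_O$, and
\begin{equation}\label{eq_MIT}
\dom K=\{u\in H^1(O):-i\beta(\alpha\cdot\nu_O)u=u\text{ on }\partial O\}.
\end{equation}
For the self-adjointness in the second case see \cite{BFSV17,OV18}. Fix $\chi\in C_0^\infty(O)$ with $\chi=1$ near $\Sigma$ and put $\mathcal D_K=\dom K+\chi\Phi_iL^2(\Sigma)$. By a partition of unity, \eqref{eq_green} also holds on $\mathcal D_K$. Therefore the restriction $K_{\Vt}$ of $D_{\rm reg}+Q$ to those $u\in\mathcal D_K$ with $[u]+\Vt\{u\}=0$ is symmetric. For $K=H$ it equals $\HV$.

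\begin{lemma}\label{lem_BS}
Let $\Vt$ be noncritical. For $z\in\rho(K)$ put $\Phi_z^K=(\tr(K-\overline z)^{-1})^*$. Then $\ran\Phi^K_z\subset\mathcal D_K$, and $\mathcal B^K(z)\psi:=J\psi+F\{\Phi_z^KF^*\psi\}$ defines an operator in $\mathfrak A$ with symbol $\mathfrak b$. The map $\Phi_z^KF^*$ is a bijection from $\ker\mathcal B^K(z)$ onto $\ker(K_{\Vt}-z)$, and
\begin{equation}\label{eq_herglotz}
\mathcal B^K(z)-\mathcal B^K(w)^*=(z-\overline w)F(\Phi_w^K)^*\Phi_z^KF^*,\qquad z,w\in\rho(K).
\end{equation}
The operator $K_{\Vt}$ is self-adjoint, and for $z\in\C\setminus\R$
\begin{equation}\label{eq_krein}
(K_{\Vt}-z)^{-1}=(K-z)^{-1}-\Phi_z^KF^*\mathcal B^K(z)^{-1}F(\Phi^K_{\overline z})^* .
\end{equation}
\end{lemma}

\begin{proof}
For $\varphi\in L^2(\Sigma)$ the function
\[
u=\chi\Phi_i\varphi-(K-z)^{-1}(D_{\rm reg}+Q-z)\chi\Phi_i\varphi
\]
is the unique element of $\mathcal D_K$ with $[u]=\varphi$ and $(D_{\rm reg}+Q-z)u=0$. Formula \eqref{eq_green} with $v\in\dom K$ shows that $u=\Phi_z^K\varphi$. The trace is compact from $H^1(O)$ to $L^2(\Sigma)$, so $\varphi\mapsto\{u\}$ differs from $\mathcal C_i$ by a compact operator. This gives the symbol, and \eqref{eq_green} gives \eqref{eq_herglotz}.

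The function $u$ lies in $\dom K_{\Vt}$ if and only if $\varphi=F^*\psi$ with $\psi=-JF\{u\}$. This yields the correspondence of the kernels. As $\mathfrak b$ is Hermitian and invertible, $\mathcal B^K(z)$ is Fredholm of index zero. For nonreal $z$ it is injective, because $K_{\Vt}$ is symmetric, and hence it is invertible.

Finally, apply the right hand side of \eqref{eq_krein} to $f$, call the result $v$, and put $\psi=\mathcal B^K(z)^{-1}F(\Phi^K_{\overline z})^*f$. Then $[v]=-F^*\psi$ and $F\{v\}=J\psi$. Thus $v\in\dom K_{\Vt}$ and $(K_{\Vt}-z)v=f$, which proves the remaining claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_main}]
Self-adjointness is part of Lemma~\ref{lem_BS}. Assume (i) and fix $\varepsilon\in(0,\varepsilon_1)$. By Theorem~\ref{theo_constr} there is a Hermitian $V\in C_0^\infty(\Omega_\varepsilon)$ such that the resolvents of $H+V$ and $\HV$ at $z=i$ differ by at most $\varepsilon$ in norm. By Proposition~\ref{prop_physical} we can replace $V$ by a potential of the form required in (ii), at the cost of another $\varepsilon$. Thus (i) implies (ii). Clearly (ii) implies (iii), and (iii) implies (i) by Theorem~\ref{theo_obstruction}.
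\end{proof}

In the plane every Hermitian interaction has four real coefficients, and the approximation problem has the following complete solution.

\begin{cor}\label{cor_2d}
Let $\theta=2$ and $\Vt=\widetilde\eta I_2+\widetilde\tau\beta+\widetilde\lambda\,\alpha\cdot\mathbf t+\widetilde\omega\,\alpha\cdot\nu$ with real Lipschitz coefficients, and put $\widetilde d=\widetilde\eta^{\,2}-\widetilde\tau^{\,2}-\widetilde\lambda^2-\widetilde\omega^2$. If
\begin{equation}\label{eq_2d}
|\widetilde d-4|>4|\widetilde\lambda|\quad\text{everywhere on }\Sigma,
\end{equation}
then $\HV$ is a limit as in Theorem~\ref{theo_main}~\textup{(ii)}. Otherwise no self-adjoint extension of $\HV$ is a limit as in Theorem~\ref{theo_main}~\textup{(iii)}.
\end{cor}

\begin{proof}
The matrices $\mathfrak p(y,\pm\mathbf t)$ have trace $2\widetilde\eta$ and determinants $\widetilde d-4\mp4\widetilde\lambda$. They are invertible with the same number of positive eigenvalues if and only if the product of the determinants is positive, which is \eqref{eq_2d}. Now apply Theorem~\ref{theo_main} if $\Vt$ is noncritical, and Theorem~\ref{theo_critical} if it is not.
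\end{proof}

For $\widetilde\omega=0$ the nonvanishing of $(\widetilde d-4)^2-16\widetilde\lambda^2$ is the noncriticality condition of \cite{CLMT21}. It is thus the sign of this quantity that decides about approximation. For the corresponding interactions in three dimensions the sign plays no role.

\begin{cor}\label{cor_3d}
Let $\theta=3$.
\begin{enumerate}[\upshape(i)]
\item If every component of $\Sigma$ is homeomorphic to a sphere, then $\HV$ is a limit as in Theorem~\ref{theo_main}~\textup{(ii)} for every continuous noncritical $\Vt$.
\item Let $\Sigma$ be arbitrary, let $\Vt=\widetilde\eta I_4+\widetilde\tau\beta+\widetilde\lambda\,i(\alpha\cdot\nu)\beta$ with real Lipschitz coefficients, and put $\widetilde d=\widetilde\eta^{\,2}-\widetilde\tau^{\,2}-\widetilde\lambda^2$. If $|\widetilde d-4|\ne4|\widetilde\lambda|$ everywhere on $\Sigma$, then $\HV$ is a limit as in Theorem~\ref{theo_main}~\textup{(ii)}. Otherwise no self-adjoint extension of $\HV$ is a limit as in Theorem~\ref{theo_main}~\textup{(iii)}.
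\end{enumerate}
\end{cor}

\begin{proof}
In (i) we have $H^1(\Sigma;\Z)=0$. In (ii) the anticommutation relations show that $\mathfrak p$ has the four eigenvalues $\widetilde\eta\pm(\widetilde\tau^{\,2}+(\widetilde\lambda\pm2)^2)^{1/2}$. So $\det\mathfrak p=(\widetilde d-4)^2-16\widetilde\lambda^2$ does not depend on $\xi$, and the critical case is covered by Theorem~\ref{theo_critical}.

In the noncritical case let $\mathsf s=(\sigma\cdot\nu)\oplus(\sigma\cdot\nu)$. The unitary matrices $e^{-i\phi(\mathsf s+I_4)/2}$ are $2\pi$-periodic in $\phi$ and commute with $\Vt$. Conjugating $\alpha\cdot\xi$ by them rotates $\xi$ about $\nu$ through the angle $\phi$. Hence the free circle action on $S\Sigma$ lifts to $E_+(\mathfrak p)$. This bundle is therefore pulled back from the quotient $\Sigma$, and $\mathfrak a(\Vt)=0$.
\end{proof}

\section{Obstructions and counterexamples}\label{sec_counter}

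In this section we establish two obstructions to norm resolvent convergence. Neither depends on the shape or the size of the potentials. The first one is topological.

\begin{theo}\label{theo_obstruction}
Let $\Vt$ be continuous, Hermitian, and noncritical. If statement \textup{(iii)} of Theorem~\ref{theo_main} holds, then $\mathfrak a(\Vt)=0$.
\end{theo}

\begin{proof}
We take $m=1$ and use the basic properties of the spectral flow $\sfl$ of paths of self-adjoint Fredholm operators; see \cite{BLP05,L05}. Choose a smooth bounded open set $O$ with $\overline{\Omega_{\varepsilon_0}}\subset O$ and $\overline O\subset\Omega_{\varepsilon_1}$. Since $\Omega_{\varepsilon_1}$ retracts onto $\Sigma$, every class in $H^1(\Sigma;\Z)$ is the class $[g]$ of the restriction of a smooth function $g:\overline O\to S^1$. Put $A=-i\overline g\nabla g$ and
\[
K_s=D+\beta+s\,\alpha\cdot A,\qquad T_s=(K_s)_{\Vt},\qquad s\in[0,1],
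\]
where $K_s$ has the domain \eqref{eq_MIT}. These operators have compact resolvents, and $K_1=\overline gK_0g$, $T_1=\overline gT_0g$. Integration by parts gives
\[
\|K_su\|^2=\|(D+s\,\alpha\cdot A)u\|^2+\|u\|^2+\|u\|^2_{L^2(\partial O)},
\]
so $(-1,1)\subset\rho(K_s)$. Fix $\lambda_0\in(-1,1)\setminus\sigma(T_0)$.

\textit{Step~1.} We show that $\sfl(T_s-\lambda_0)=0$. First we localize the convergence, in the manner of \cite[Lemmas~2.3 and~2.4]{BHS25}. Let $\chi\in C_0^\infty(O)$ equal one near $\overline{\Omega_{\varepsilon_0}}$, and extend functions on $O$ by zero. The operator $Z_k=\chi(H+V_k-z)^{-1}+(1-\chi)(K_0-z)^{-1}$ maps $L^2(O)$ into $\dom K_0$, and
\[
(K_0+V_k-z)Z_k=I-i(\alpha\cdot\nabla\chi)\big((H+V_k-z)^{-1}-(K_0-z)^{-1}\big).
\]
For large $|\operatorname{Im}z|$ the right hand side is within $\frac12$ of $I$ for all $k$. The same identity holds with $\HV$ and $T_0$ in place of $H+V_k$ and $K_0+V_k$. Consequently $K_s+V_k\to T_s$ in the norm resolvent sense, first for $s=0$ and then uniformly in $s$. Thus $\sfl(T_s-\lambda_0)=\sfl(K_s+V_k-\lambda_0)$ for large $k$.

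Now consider the homotopy $K_s+tV_k$, $t\in[0,1]$. Its sides $s=0$ and $s=1$ are unitarily equivalent and have the same spectral flow. Hence $\sfl(K_s+V_k-\lambda_0)=\sfl(K_s-\lambda_0)=0$.

\textit{Step~2.} We pass to the operators $\mathcal B_s(\lambda)=\mathcal B^{K_s}(\lambda)$, $\lambda\in(-1,1)$. They are self-adjoint, Fredholm, and norm continuous in $(s,\lambda)$. Join $(0,\lambda_0)$ to $(1,\lambda_0)$ by a staircase path in $[0,1]\times(-1,1)$ such that $\lambda\in\rho(T_s)$ on all segments on which $s$ varies. This is possible because the spectra are discrete. On these segments $\mathcal B_s(\lambda)$ is invertible.

On the other segments the kernels of $\mathcal B_s(\lambda)$ and $T_s-\lambda$ have equal dimension by Lemma~\ref{lem_BS}. By the same lemma, $\partial_\lambda\mathcal B_s(\lambda)=F(\Phi_\lambda^{K_s})^*\Phi_\lambda^{K_s}F^*$ is positive definite on $\ker\mathcal B_s(\lambda)$. So the two families have opposite spectral flows along the staircase. By homotopy invariance and Step~1, $\sfl(\mathcal B_s(\lambda_0))=0$.

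\textit{Step~3.} Let $P\in\mathfrak A$ be the negative spectral projection of $\mathcal B_0(\lambda_0)$. Its symbol is the projection onto $E_-(\mathfrak b)$. The operators $\mathcal B_s(\lambda_0)$ differ from each other by compact operators, so their spectral flow is the relative index of the spectral projections at the endpoints \cite[Section~3]{L05}. As $\mathcal B_1(\lambda_0)=\overline g\mathcal B_0(\lambda_0)g$, we conclude that $\ind(PgP+I-P)=0$.

The symbol of this operator has the odd Chern character $[g]\cup\operatorname{ch}E_-(\mathfrak b)$, and the Todd class of $T\Sigma\otimes\C$ is one. The index theorem \cite{AS68} and Lemma~\ref{lem_symbol}~(iii) therefore give
\[
0=\ind(PgP+I-P)=\pm\int_\Sigma[g]\cup\mathfrak a(\Vt).
\]
Since $[g]\in H^1(\Sigma;\Z)$ is arbitrary, Poincar\'e duality implies $\mathfrak a(\Vt)=0$.
\end{proof}

The second obstruction concerns critical interactions and extends \cite[Theorem~3.1]{BHS25}. For $\theta=2$ its hypothesis just says that $\mathfrak p$ is singular somewhere.

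\begin{theo}\label{theo_critical}
Let $\Vt$ be Hermitian and Lipschitz. Suppose that for some $y_0\in\Sigma$ the matrix $\mathfrak p$ is singular on a nonempty relatively open subset of $\pi^{-1}(y_0)$. Then no self-adjoint extension of $\HV$ is a norm resolvent limit of operators $H+V_k$ with bounded Hermitian $V_k$.
\end{theo}

\begin{proof}
The resolvent of such a limit is compact as a map into $L^2$ of any ball. It therefore suffices to find functions $u_\delta\in\dom\HV$, supported in a fixed ball and bounded in the graph norm, which tend to zero weakly but not strongly as $\delta\to0$.

After a rigid motion $y_0=0$, and near this point $\Omega_+=\{x_\theta<\zeta(x')\}$ with $\zeta(0)=0$ and $\nabla\zeta(0)=0$. On an open set of directions $\ker\mathfrak p(0,\cdot)$ has constant positive dimension. So there is $0\ne f\in C_0^\infty(\R^{\theta-1}\setminus\{0\};\C^N)$ with $\mathfrak p(0,\xi/|\xi|)f(\xi)=0$. The functions
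\[
w_\pm(x)=\int e^{i\langle x',\xi\rangle-|\xi||x_\theta|}\Big(I_N\mp i\alpha_\theta\frac{\alpha\cdot\xi}{|\xi|}\Big)f(\xi)\,d\xi,\qquad\pm x_\theta\le0,
\]
solve $Dw_\pm=0$ and satisfy the transmission condition on $\{x_\theta=0\}$ with coefficient $\Vt(0)$. Extend them to Schwartz functions on $\R^\theta$. With a cutoff $\chi$ equal to one near $0$ put
\[
v_\pm(x)=\delta^{-\theta/2}\chi(x)\,w_\pm\big(\delta^{-1}(x',x_\theta-\zeta(x'))\big).
\]
Since $\nabla\zeta(x')=O(|x'|)$, the norms $\|Dv_\pm\|_{L^2(\Omega_\pm)}$ stay bounded. Regard $\nu$ and $\Vt$ as functions of $x'$. The defect of $v_+\oplus v_-$ in the transmission condition is the trace of
\[
r=\sum_\pm\Big(\pm i\alpha\cdot(\nu-\nu(0))+\tfrac12(\Vt-\Vt(0))\Big)v_\pm ,
\]
and $\|r\|_{L^2}=O(\delta)$, $\|r\|_{H^1}=O(1)$. The function $u_\delta$ which equals $v_\pm\pm\frac i2(\alpha\cdot\nu)r$ in $\Omega_\pm$ has all the required properties.
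\end{proof}

\begin{example}
Let $\Sigma$ be a smooth closed curve and $\Vt=c(I_2+\alpha\cdot\mathbf t)$ with a real constant $|c|>1$. Then $\widetilde d=0$, the interaction is noncritical, and \eqref{eq_2d} fails. By \cite[Theorem~2.6]{CLMT21}, squeezed potentials converge to $\HV$ in the strong resolvent sense, even without a renormalization of the coupling. By Corollary~\ref{cor_2d}, no potentials near $\Sigma$ yield norm resolvent convergence.
\end{example}

\begin{example}
Let $\Sigma\subset\R^3$ be a torus with a continuous unit tangent field $\mathbf t$, and let $g:\Sigma\to S^1$ have nonzero degree along a simple closed curve $\gamma$. With $\gamma_5=\left(\begin{smallmatrix}0&I_2\\ I_2&0\end{smallmatrix}\right)$ put
\[
\Vt=\tfrac12(I_4+\gamma_5)\,\alpha\cdot A,\qquad A=(2+\operatorname{Re}g)\,\mathbf t+(\operatorname{Im}g)\,\nu .
\]
On the eigenspaces of $\gamma_5$ the matrix $\mathfrak p$ acts as $\sigma\cdot(A+2\xi)$ and as $-2\sigma\cdot\xi$, so it is invertible. The second block is homotopic to $\sigma\cdot\nu$ and does not contribute to the anomaly. Up to sign, the Chern number of the first block over $\pi^{-1}(\gamma)$ is the degree of $(A+2\xi)/|A+2\xi|$, which can be computed in the frame $(\mathbf t,\nu\times\mathbf t,\nu)$. The value $\nu$ is attained exactly where $g=i$ and $\xi=-\mathbf t$, and counting with signs gives $\pm\deg(g|_\gamma)$. Hence $\mathfrak a(\Vt)\ne0$.
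\end{example}

\section{Construction of the approximating potentials}\label{sec_constr}

The aim of this section is the following theorem.

\begin{theo}\label{theo_constr}
Let $\Vt$ be continuous, Hermitian, and noncritical with $\mathfrak a(\Vt)=0$, and let $\varepsilon\in(0,\varepsilon_1)$. Then $\HV$ is a norm resolvent limit of operators $H+V$ with Hermitian $V\in C_0^\infty(\Omega_\varepsilon;\C^{N\times N})$.
\end{theo}

We take $m=0$ throughout. In Section~\ref{sec_discr} the operator $\mathcal B^H(i)$ in \eqref{eq_krein} is replaced by a uniformly invertible matrix on a mesh of size $\delta$. In Section~\ref{sec_res} we construct potentials which scatter like a prescribed multipole. In Section~\ref{sec_runge} we show that the interactions between neighbouring multipoles can be prescribed without affecting their far fields. These results are combined in Section~\ref{sec_proof}.

\subsection{A stable discretization of the boundary integral operator}\label{sec_discr}

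The anomaly enters the construction only through the next lemma.

\begin{lemma}\label{lem_homotopy}
There is a continuous invertible Hermitian matrix function $J'$ on $\Sigma$ such that $\mathfrak b\oplus J'$ is homotopic, through invertible Hermitian matrix functions on $S\Sigma$, to a constant matrix $J_\infty$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem_symbol}, $E_-(\mathfrak b)\cong\pi^*E_0$ for a subbundle $E_0$ of some trivial bundle $\Sigma\times\C^l$. Let $J_1$ be $1$ on $E_0$ and $-1$ on $E_0^\perp$. Then $E_+(\mathfrak b\oplus J_1)\cong\C^{2N}$ and $E_-(\mathfrak b\oplus J_1)\cong\C^l$. Hence $\sign(\mathfrak b\oplus J_1)=uJ_0u^*$ with a constant matrix $J_0$ and a continuous unitary matrix function $u$. By the usual rotation argument $u\oplus u^*$ is homotopic to the identity. Thus $J'=J_1\oplus I_{2N+l}$ and $J_\infty=J_0\oplus I_{2N+l}$ have the required property.
\end{proof}

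Let $n$ be the size of $J_\infty$. With $\mathbf J=J\oplus J'$ and $\mathbf F=\binom F0$ we put
\[
\mathbf B=\mathcal B^H(i)\oplus J'=\mathbf J+\mathbf F\mathcal C_i\mathbf F^* .
\]
This operator is invertible in $L^2(\Sigma;\C^n)$, and \eqref{eq_krein} becomes
\begin{equation}\label{eq_krein2}
(\HV-i)^{-1}=R_i-\Phi_i\mathbf F^*\mathbf B^{-1}\mathbf F\Phi_{-i}^* .
\end{equation}

We shall run through the homotopy of Lemma~\ref{lem_homotopy} as the frequency increases. Let $\mathcal S=C_0(S\Sigma\times(0,\infty];\C^{n\times n})$, regarded as an algebra of functions on $T^*\Sigma$ by means of polar coordinates in the fibres. An operator in $L^2(\Sigma)$ has \emph{range} at most $\varrho$ if it enlarges supports by at most $\varrho$. A bounded family $(W_h)_{0<h\le1}$ is called \emph{quasi-local} if for every $\kappa>0$ there is $L$ such that, for all small $h$, $W_h$ is within $\kappa$ of an operator of range at most $Lh$.

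\begin{lemma}\label{lem_Op}
To each $w\in\mathcal S$ one can assign a quasi-local family $\Op_h(w)$, tending to zero strongly as $h\to0$, such that $w\mapsto\Op_h(w)$ is a $*$-homomorphism up to errors $o(1)$, and
\begin{equation}\label{eq_module}
A\Op_h(w)=\Op_h(\mathfrak qw)+o(1)\quad\text{if $A\in\mathfrak A$ has the symbol }\mathfrak q .
\end{equation}
If $\vartheta\in\mathcal S$ is smooth, vanishes near the zero section, and equals $I_n$ for large $|\xi|$, then $\|I-\Op_h(\vartheta)\|_{L^2(\Sigma)\to H^1(\Sigma)}\le C/h$.
\end{lemma}

\begin{proof}
Let $\mathcal S_0\subset\mathcal S$ be the dense subalgebra of smooth functions which vanish near the zero section and are homogeneous of degree zero for large $|\xi|$. For $w\in\mathcal S_0$ let $\Op_h(w)$ be the operator with symbol $w_h(y,\xi)=w(y,h\xi)$, in a fixed quantization which maps $I_n$ to $I$. The symbols $w_h$ are bounded in $S^0_{1,0}$. Since $|\xi|\ge c/h$ on their supports, the symbols $h^{-1}w_h$ are bounded in $S^1_{1,0}$.

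The standard calculus \cite[Section~18.1]{H07} therefore gives multiplicativity, and \eqref{eq_module} for classical $A$, with errors $O(h)$. By density \eqref{eq_module} holds for all $A\in\mathfrak A$, and so does its analogue for right multiplication. In particular $\Op_h(w)$ commutes with continuous scalar functions up to $o(1)$. Hence the usual formula for the adjoint holds up to $o(1)$, although the surface measure need not be smooth. The bound in $S^1_{1,0}$ also gives $\|\Op_h(w)f\|\le Ch\|f\|_{H^1}$, and it shows that the kernel is $O(h|x-y|^{-\theta})$ off the diagonal. The first estimate implies strong convergence, and the second implies quasi-locality by the Schur test.

For $c>\|w\|_\infty$ the function $(c^2-w^*w)^{1/2}-c$ belongs to $\mathcal S_0$. Applying the calculus to it gives $\limsup_{h\to0}\|\Op_h(w)\|\le\|w\|_\infty$. So the map into bounded families modulo families $o(1)$ extends by continuity to $\mathcal S$, and all properties persist. The last claim holds because $h(I_n-\vartheta_h)$ is bounded in $S^{-1}_{1,0}$.
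\end{proof}

The \emph{cells} of mesh size $\delta$ are those sets $\Sigma\cap\delta(j+[0,1)^\theta)$, $j\in\Z^\theta$, which have positive surface measure. Let $P_\delta$ be the orthogonal projection in $L^2(\Sigma;\C^n)$ onto the functions which are constant on each cell. The Poincar\'e inequality on surface balls containing the cells gives $\|(I-P_\delta)f\|\le C\delta\|f\|_{H^1(\Sigma)}$.

\begin{proposition}\label{prop_discr}
There is a quasi-local family of self-adjoint operators $W_\delta$ such that, for small $\delta$, the operators $\mathcal M_\delta=P_\delta(\mathbf B+W_\delta)|_{\ran P_\delta}$ have uniformly bounded inverses, and
\[
\mathcal R_\delta:=R_i-\Phi_i\mathbf F^*\mathcal M_\delta^{-1}P_\delta\mathbf F\Phi_{-i}^*\longrightarrow(\HV-i)^{-1}\quad\text{in norm as }\delta\to0 .
\]
\end{proposition}

\begin{proof}
Parametrize the homotopy of Lemma~\ref{lem_homotopy} as $\mathfrak b_r$, $r\ge0$, with $\mathfrak b_r=\mathfrak b\oplus J'$ for $r\le1$ and $\mathfrak b_r=J_\infty$ for $r\ge2$. The functions $w=\mathfrak b_{|\xi|}-\mathfrak b_0$ and $w'=\mathfrak b_{|\xi|}^{-1}-\mathfrak b_0^{-1}$ belong to $\mathcal S$. Put $\mathbf B_h=\mathbf B+\operatorname{Re}\Op_h(w)$. The operator $\mathbf B^{-1}\in\mathfrak A$ has the symbol $\mathfrak b_0^{-1}$. By Lemma~\ref{lem_Op}, $\mathbf B^{-1}+\Op_h(w')$ is therefore an inverse of $\mathbf B_h$ up to $o(1)$. So $\|\mathbf B_hf\|\ge c\|f\|$ with some $c>0$ for all small $h$.

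Choose $\vartheta$ as in Lemma~\ref{lem_Op} with $\vartheta=0$ for $|\xi|\le2$. Then $\Op_h(\vartheta)(\mathbf B_h-J_\infty)=o(1)$, and hence
\[
\|(I-P_\delta)(\mathbf B_h-J_\infty)\|\le C\delta/h+o(1).
\]
Put $h=\Lambda\delta$, with $\Lambda$ fixed and so large that the right hand side is at most $c/2$ for small $\delta$. Let $W_\delta=\mathbf B_h-\mathbf B$. Since $J_\infty$ commutes with $P_\delta$, we obtain $\|\mathcal M_\delta f\|\ge\frac c2\|f\|$ on the finite-dimensional space $\ran P_\delta$.

For every $f\in L^2(\Sigma;\C^n)$ we have
\[
\mathcal M_\delta^{-1}P_\delta\mathbf Bf-P_\delta f=\mathcal M_\delta^{-1}P_\delta(\mathbf Bf-\mathbf B_hP_\delta f)\to0 .
\]
Thus $\mathcal M_\delta^{-1}P_\delta\to\mathbf B^{-1}$ strongly. As $\Phi_{-i}^*$ is compact, \eqref{eq_krein2} gives the norm convergence.
\end{proof}

\subsection{Resonant potentials with a prescribed multipole response}\label{sec_res}

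A \emph{multipole} at $a\in\R^\theta$ of order at most $k$ is a functional
\[
\ell(u)=\sum_{|\gamma|\le k}\langle\partial^\gamma u(a),c_\gamma\rangle,\qquad c_\gamma\in\C^N .
\]
We call the $c_\gamma$ its coefficients and $c_0$ its \emph{charge}. Let $\mathcal P_k$ be the space of polynomial solutions of $Dp=0$ of degree at most $k$. It contains $(x_1+ix_2)^ke_1$. On a ball we write $G$ for the compact self-adjoint operator with kernel $G_0(x-y)$. If $V$ is supported in this ball and $I+GV$ is invertible, we put $t_V=V(I+GV)^{-1}$. Enlarging the ball affects neither the invertibility nor $t_V$.

\begin{proposition}\label{prop_res}
Let $k\in\N$ and $r,C_1,\kappa'>0$. Then there is $C_2$ with the following property. Let $\ell$ be a multipole at $0$ of order at most $k$ with coefficients bounded by $C_1$, and let $\mu\in\R$ satisfy $C_1^{-1}\le|\mu|\le C_1$. Then there is a Hermitian $V\in C_0^\infty(B(0,r))$ such that $\|V\|_\infty+\|(I+GV)^{-1}\|\le C_2$ and
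\begin{equation}\label{eq_res}
\big|\langle t_Vu,v\rangle-\mu^{-1}\ell(u)\overline{\ell(v)}\big|\le\kappa'\|u\|\,\|v\|
\end{equation}
for all $u,v\in L^2(B(0,r))$ with $Du=Dv=0$.
\end{proposition}

\begin{proof}
In Steps~1--3 we work in $L^2(B(0,4))$. We construct a simple zero mode which does not couple to $\mathcal P_k$, and we show that every small coupling can be produced by perturbing the potential. In Step~4 we rescale.

\textit{Step~1.} Let $P(x)=(x_1+ix_2)^{k+1}e_1$ and $M=2k+\theta+1$. Choose smooth real functions $f_1,f_2$ of $s=|x|$ such that $f_1=1$ for $s\le2$, $f_1=0$ for $s\ge3$, $f_2=0$ for $s\le\frac12$, and $f_2=s^{-M}$ for $s\ge1$. With $\widehat x=x/s$ put
\[
\psi=f_1P+if_2(\alpha\cdot\widehat x)P,\quad\text{so that}\quad D\psi=\big(f_2'+\tfrac Msf_2\big)P-if_1'(\alpha\cdot\widehat x)P .
\]
Since $\beta P=P$, we have $(D+V_0)\psi=0$ for the smooth Hermitian potential
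\[
V_0=-\big(f_2'+\tfrac Msf_2\big)\frac{I_N+\beta}2+s^Mf_1'\,\frac{I_N-\beta}2 ,
\]
which is supported in $\overline{B(0,3)}$. Moreover $\psi=O(s^{-k-\theta})$ at infinity. Liouville's theorem and integration by parts give
\begin{equation}\label{eq_dark}
(I+GV_0)\psi=0,\qquad\langle p,V_0\psi\rangle=0\quad\text{for }p\in\mathcal P_k .
\end{equation}
We normalize $\psi$ in $L^2(B(0,4))$ and fix an open ball $U\subset\{1<s<2,\ x_1\ne0\}$. We claim:
\begin{itemize}
\item[$(*)$] Let $V$ be smooth and $(D+V)\psi=(D+V)u=0$ in $B(0,4)$. If $u(x)\in\C\psi(x)$ for all $x\in U$, then $u$ is a constant multiple of $\psi$.
\end{itemize}
Indeed, $u=\vartheta\psi$ on $U$ with a smooth function $\vartheta$, and $\zeta=\nabla\vartheta$ satisfies $(\alpha\cdot\zeta)\psi=0$. Separating the eigenspaces of $\beta$ gives $(\alpha\cdot\zeta)e_1=0$ and $(\alpha\cdot\zeta)(\alpha\cdot x)e_1=0$. The first equation means that $\zeta$ is a multiple of $(1,i)$ or $(1,i,0)$, respectively. The second one then reads $\sum_j\zeta_jx_j=0$, whence $\zeta=0$. So $\vartheta$ is constant, and $(*)$ follows by unique continuation \cite{A57}.

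\textit{Step~2.} We make the zero mode simple. For Hermitian $V$, pairing with $Vv$ shows that
\begin{equation}\label{eq_fredholm}
(I+GV)u=Gf\ \text{ and }\ (I+GV)v=0\quad\Longrightarrow\quad\langle f,v\rangle=0 .
\end{equation}
Let $0\le\chi\in C_0^\infty(B(0,4))$ be positive on $U$, and define pointwise $W=\chi(|\psi|^2I_N-\psi\psi^*)\ge0$. Then $W\psi=0$, so \eqref{eq_dark} holds for every $V_0+tW$.

Suppose that for a sequence $t\downarrow0$ there are unit vectors $u_t\perp\psi$ in the kernel of $I+G(V_0+tW)$. By the compactness of $G$, a subsequence converges to a unit vector $u\perp\psi$ with $(I+GV_0)u=0$. By \eqref{eq_fredholm} we have $\langle Wu_t,u\rangle=0$, so $\langle Wu,u\rangle=0$. This contradicts $(*)$. Replacing $V_0$ by $V_0+tW$ with a small $t>0$, we may thus assume that $\ker(I+GV_0)=\C\psi$.

\textit{Step~3.} Put $V^\sharp=V+\langle\cdot,\psi\rangle\psi$. By \eqref{eq_fredholm} and Step~2 the operator $I+GV_0^\sharp$ is injective, and hence invertible. For Hermitian $V$ near $V_0$ we define
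\[
Q_V=(I+GV^\sharp)^{-1},\qquad d(V)=1-\langle Q_VG\psi,\psi\rangle,\qquad\lambda_V(u)=\langle Q_Vu,\psi\rangle .
\]
The operator $Q_VG$ is self-adjoint, so $d(V)$ is real. If $d(V)\ne0$, then the formula for rank one perturbations shows that $I+GV$ is invertible and
\begin{equation}\label{eq_SM}
\langle t_Vu,v\rangle=\langle V^\sharp Q_Vu,v\rangle-d(V)^{-1}\lambda_V(u)\overline{\lambda_V(v)} .
\end{equation}
For $Q=Q_{V_0}$ we have $QG\psi=\psi$ and $Q^*\psi=\psi-V_0^\sharp QG\psi=-V_0\psi$. By \eqref{eq_dark} the smooth map
\[
\Psi(V)=\big(d(V),\lambda_V|_{\mathcal P_k}\big)\in\R\times\mathcal P_k^*
\]
therefore vanishes at $V_0$. Its derivative at $V_0$ in the direction of a Hermitian $W\in C_0^\infty(B(0,4))$ is $\big(\langle W\psi,\psi\rangle,\ p\mapsto-\langle WQp,\psi\rangle\big)$.

This real linear map is onto. Otherwise there are $c\in\R$ and $p\in\mathcal P_k$, not both zero, such that $u=Qp-c\psi$ satisfies $\operatorname{Re}\langle Wu,\psi\rangle=0$ for all $W$. Then $u\psi^*+\psi u^*=0$ pointwise, so $u(x)\in i\R\psi(x)$ on $U$. Since $\langle Qp,\psi\rangle=0$, we have $(I+GV_0)Qp=p$ and thus $(D+V_0)u=0$. By $(*)$, $Qp=(c+ic')\psi$ with $c'\in\R$. Now $\langle Qp,\psi\rangle=0$ gives $c=c'=0$ and $p=0$, a contradiction.

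By the implicit function theorem, $\Psi$ takes all sufficiently small values on a bounded finite-dimensional set of smooth potentials on which $Q_V$ is uniformly bounded.

\textit{Step~4.} For small $\varrho>0$ choose $V$ in this set such that
\[
d(V)=-\mu\varrho^{2k+\theta},\qquad\lambda_V(p)=\varrho^{k+1/2-j}\ell(p)
\]
whenever $p\in\mathcal P_k$ is homogeneous of degree $j$. Put $V^\varrho(x)=\varrho^{-1}V(x/\varrho)$ and $u_\varrho(x)=u(\varrho x)$. Then $\langle t_{V^\varrho}u,v\rangle=\varrho^{\theta-1}\langle t_Vu_\varrho,v_\varrho\rangle$. If $Du=0$ in $B(0,r)$, then the homogeneous Taylor terms of $u$ are solutions as well, and interior estimates give
\[
\lambda_V(u_\varrho)=\varrho^{k+1/2}\big(\ell(u)+O(\varrho^{1/2})\|u\|\big).
\]
By \eqref{eq_SM}, the left hand side of \eqref{eq_res} for $V^\varrho$ is $O(\varrho^{1/2})\|u\|\|v\|$, uniformly in $\ell$ and $\mu$. We fix a sufficiently small $\varrho$ which is independent of $\ell$ and $\mu$. The bound $C_2$ then follows from \eqref{eq_SM} and $(I+GV^\varrho)^{-1}=I-Gt_{V^\varrho}$.
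\end{proof}

\subsection{Multipoles with prescribed interactions}\label{sec_runge}

The \emph{field} $g_\ell$ of a multipole $\ell$ at $a$ is defined by
\[
\langle e,g_\ell(x)\rangle=\ell(G_0(\cdot-x)e),\qquad e\in\C^N,\ x\ne a .
\]
It solves $Dg_\ell=0$ away from $a$, and it is a finite sum of terms which are homogeneous of negative degree in $x-a$. For multipoles at different points one has $\ell(g_{\ell'})=\overline{\ell'(g_\ell)}$. If $Du=0$ near the closure of a ball $B\ni a$ with outer normal $\nu_B$, then the Cauchy formula gives
\begin{equation}\label{eq_cauchy}
\ell(u)=\int_{\partial B}\langle i(\alpha\cdot\nu_B)u,g_\ell\rangle\,d\sigma .
\end{equation}
We need the following version of Runge's theorem.

\begin{lemma}\label{lem_runge}
Let $L,\kappa>0$ and $k\in\N$, let $Z\subset B(0,L)\setminus\{0\}$ be finite, and let $p_b\in\mathcal P_k$ for $b\in Z$. Then there is a multipole at $0$ with charge zero whose field $g$ satisfies
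\[
|g(x)|\le\kappa|x|^{-\theta}\ \text{ for }|x|\ge L,\qquad|\partial^\gamma(g-p_b)(b)|\le\kappa\ \text{ for }b\in Z,\ |\gamma|\le k .
\]
\end{lemma}

\begin{proof}
Take a ball $B=B(0,L_0)\supset Z$ with $L_0<L$. The field $g$ of a multipole at $0$ with charge zero is harmonic and $O(|x|^{-\theta})$ at infinity. Its expansion in spherical harmonics gives $|g(x)|\le C\|g\|_{L^2(\partial B)}|x|^{-\theta}$ for $|x|\ge L$. By the Hahn--Banach theorem it thus suffices to prove the following. If $f\in L^2(\partial B)$ and multipoles $\ell_b$ at $b\in Z$ satisfy $\langle g,f\rangle_{L^2(\partial B)}+\sum_b\ell_b(g)=0$ for all such $g$, then $\ell_b(p_b)=0$.

The hypothesis says that all derivatives of positive order of $w=G_0*(f\delta_{\partial B})+\sum_bg_{\ell_b}$ vanish at $0$. As $w$ is real analytic on the connected set $B\setminus Z$, it is constant there. Hence $g_{\ell_b}$ is bounded near $b$, which forces $g_{\ell_b}=0$. By \eqref{eq_cauchy}, $\ell_b(p_b)=0$.
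\end{proof}

From now on $X=n^{-1}\Z\times\Z^{\theta-1}$, with $n$ from Section~\ref{sec_discr}. The point of the next result is that its constants do not depend on the number of multipoles.

\begin{proposition}\label{prop_coupling}
For $L,C_0,\kappa>0$ there are $k$ and $C_1$ with the following property. Let $Y\subset X$ be finite, let $q_a\in\C^N$ with $|q_a|\le C_0$ for $a\in Y$, and let $(T_{ab})_{a,b\in Y}$ be Hermitian with $|T_{ab}|\le C_0$ and $T_{ab}=0$ for $|a-b|>L$. Then there are multipoles $\ell_a$ at $a\in Y$ with charges $q_a$, orders at most $k$, and coefficients bounded by $C_1$, such that
\begin{equation}\label{eq_coupling}
\big|\ell_b(g_{\ell_a})-\langle G_0(b-a)q_a,q_b\rangle-T_{ba}\big|\le\kappa|a-b|^{-\theta},\qquad a\ne b .
\end{equation}
\end{proposition}

\begin{proof}
Increasing $L$, we may assume that no vector in $X$ has length $L$. Fix an integer $L'>2L$ and let $X_1,\dots,X_p$ be the cosets of $L'\Z^\theta$ in $X$. We look for $\ell_a=\ell_a^0+\ell_a'$, where $\ell_a^0(u)=\langle u(a),q_a\rangle$ and $\ell_a'$ has charge zero. We denote the corresponding fields by $g_a^0$ and $g_a'$. The expression in \eqref{eq_coupling} equals
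\begin{equation}\label{eq_error}
\ell_b(g_a')-s_{ba},\qquad\text{where}\quad s_{ba}=T_{ba}-\ell_b'(g_a^0).
\end{equation}

We treat the cosets one after the other. At stage $j$ we prescribe an arbitrarily small $\kappa_j>0$, and we achieve the following for all $a\in X_j\cap Y$.
\begin{enumerate}[(a)]
\item The order and the coefficients of $\ell_a$ are bounded independently of $Y$, $q$, $T$.
\item $|g_a'(x)|\le\kappa_j|x-a|^{-\theta}$ for $|x-a|\ge L$.
\item $|\ell_b(g_a')-s_{ba}|\le\kappa_j$ if $b\in Y$ lies in an earlier coset and $|a-b|<L$.
\item $\ell_a(p_j(\cdot-a))=1$ for a polynomial solution $p_j$ independent of $Y$, $q$, $T$.
\end{enumerate}
Let $a\in X_j$ and $Z=B(a,L)\cap(X_1\cup\dots\cup X_{j-1})$. For $b\in Z\cap X_l$, Lemma~\ref{lem_runge} provides the field $g_{a,b}$ of a multipole at $a$ with charge zero which has three properties, each to any desired accuracy. It approximates $p_l(\cdot-b)$ at $b$, it approximates $0$ at the other points of $Z$, and $|x-a|^\theta g_{a,b}(x)$ is small for $|x-a|\ge L$. In the first two properties we include all derivatives up to the highest order used in the earlier stages. We make these choices invariantly under translations by $L'\Z^\theta$, so only finitely many choices are involved.

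By (a) for the earlier stages, the numbers $s_{ba}$ are uniformly bounded. By (d) for the earlier stages, the field $\sum_{b\in Z\cap Y}s_{ba}g_{a,b}$ therefore satisfies (a), and also (b) and (c) with $\kappa_j/2$ if the accuracy is high enough. Let $k_j\ge1$ exceed the orders of the multipoles just chosen. To obtain $\ell_a'$ we add the multipole $u\mapsto c\langle\partial_1^{k_j}u(a),e_1\rangle$, with $c>0$ so small that (b) and (c) hold. Then (d) holds with $p_j=(x_1+ix_2)^{k_j}e_1/(c\,k_j!)$.

It remains to choose the $\kappa_j$. Exchanging $a$ and $b$ conjugates \eqref{eq_error}, so let $a\in X_j$ and $b\in X_l$ with $l\le j$. If $|a-b|<L$, then $l<j$ and (c) applies. If $|a-b|>L$, then
\[
|s_{ba}|=|\langle g_b'(a),q_a\rangle|\le C_0\kappa_l|a-b|^{-\theta}.
\]
For $l<j$, (b) and interior estimates give $|\ell_b(g_a')|\le C\kappa_j|a-b|^{-\theta}$, with $C$ determined by the earlier stages. For $l=j$ we have $|a-b|>2L$. Applying \eqref{eq_cauchy} to $\ell_b'$ on $B(b,L)$ and using (b) for both fields, we get $|\ell_b(g_a')|\le(C_0\kappa_j+C\kappa_j^2)|a-b|^{-\theta}$, with $C$ depending only on $L$. Choosing $\kappa_1,\dots,\kappa_p$ successively small enough proves \eqref{eq_coupling}.
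\end{proof}

\subsection{Analysis of the multiple scattering problem}\label{sec_proof}

Each cube $j+[0,1)^\theta$, $j\in\Z^\theta$, contains exactly $n$ points of $X$. For each cell, multiply its $L^2$-normalized characteristic function by the $n$ standard basis vectors of $\C^n$, and label the resulting functions by the points of $X$ in the corresponding cube. This gives an orthonormal basis $(\varphi_a)_{a\in Y}$ of $\ran P_\delta$, where $Y=Y_\delta\subset X$ and $\varphi_a$ vanishes outside $B(\delta a,2\delta)$. We identify $\ran P_\delta$ with $\ell^2(Y)$.

A ball of radius $L\ge1$ contains at most $CL^{\theta-1}$ points of $Y$. Hence
\begin{equation}\label{eq_sum}
\sup_{a\in Y}\sum_{b\in Y,\ |a-b|\ge L}|a-b|^{-\theta}\le C/L,\qquad L\ge1/n ,
\end{equation}
uniformly in $\delta$. By the Schur test, a matrix with entries $O((1+|a-b|)^{-\theta})$ is uniformly bounded. If in addition its entries tend to zero as $\delta\to0$, uniformly for bounded $|a-b|$, then the matrix is $o(1)$.

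\begin{proof}[Proof of Theorem~\ref{theo_constr}]
Let $\kappa>0$ be small. For all small $\delta$ we construct a smooth Hermitian potential $V_\delta$, supported within distance $3\delta$ of $\Sigma$, such that
\begin{equation}\label{eq_goal}
\limsup_{\delta\to0}\|(D+V_\delta-i)^{-1}-\mathcal R_\delta\|\le C\kappa .
\end{equation}
Together with Proposition~\ref{prop_discr} this proves the theorem. In this proof $C$ is independent of $\kappa$ and $\delta$, and $o(1)$ refers to $\delta\to0$ for fixed $\kappa$.

\textit{Step~1.} We split $\mathcal M_\delta$ into an interaction of point charges and a Hermitian part of finite range. Put
\[
f_a=\mathbf F^*\varphi_a,\qquad q_a=\delta^{(1-\theta)/2}\int_\Sigma f_a\,d\sigma .
\]
Then $|q_a|\le C$. Define $q:\ell^2(Y)\to\ell^2(Y;\C^N)$ by $(qc)_a=c_aq_a$. Let $\mathcal G$ be the block matrix with entries $G_{i\delta}(a-b)$ for $a\ne b$ and with zero diagonal. By \eqref{eq_G} for large $|a-b|$, and by the boundedness of $\mathcal C_i$ otherwise,
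\begin{equation}\label{eq_entries}
\big|\langle\mathcal C_if_b,f_a\rangle-\langle\mathcal G_{ab}q_b,q_a\rangle\big|\le C(1+|a-b|)^{-\theta}.
\end{equation}
The sets $\Sigma_a=\Sigma\cap B(\delta a,3\delta)$ have bounded overlap and measure comparable to $\delta^{\theta-1}$. The estimate \eqref{eq_entries} also holds for the functions $\delta^{(\theta-1)/2}\sigma(\Sigma_a)^{-1}\chi_{\Sigma_a}e$, where $e\in\C^N$ is any unit vector and takes the place of $q_a$. This shows that $\|\mathcal G\|\le C$.

The matrix $\mathcal M_\delta-q^*\mathcal Gq$ is the sum of the Hermitian matrix $P_\delta(\mathbf J+W_\delta)P_\delta$ and the matrix estimated in \eqref{eq_entries}. The entries of the imaginary part of the latter tend to zero uniformly for bounded $|a-b|$. This is because $\mathcal C_i-\mathcal C_i^*$ is compact, the supports of the $f_a$ shrink, and $G_{i\delta}\to G_0$. So this imaginary part is $o(1)$.

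We now truncate, using \eqref{eq_sum} and the quasi-locality of $W_\delta$. Then we take the real part and change each diagonal entry by at most $\kappa$. We obtain a number $L$ independent of $\delta$, and for small $\delta$ a Hermitian matrix $T$ with $T_{ab}=0$ for $|a-b|>L$, such that
\begin{equation}\label{eq_T}
\|T\|\le C,\qquad|T_{aa}|\ge\kappa,\qquad\|\mathcal M_\delta-q^*\mathcal Gq-T\|\le C\kappa .
\end{equation}

\textit{Step~2.} We define the potential. Let $\ell_a$ be the multipoles which Proposition~\ref{prop_coupling} associates with $q$, $T$, and $\kappa$. The balls $B_a=B(a,\frac1{4n})$ are disjoint. Let $V_a\in C_0^\infty(B_a)$ be the potential which Proposition~\ref{prop_res} associates with $\ell_a$ and $\mu_a=T_{aa}$. The accuracy $\kappa'$ will be chosen in Step~3, depending on $\kappa$ but not on $\delta$. Put
\[
\mathbb V=\sum_{a\in Y}V_a,\qquad V_\delta(x)=\delta^{-1}\mathbb V(x/\delta).
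\]
Let $\mathcal K=\bigoplus_aL^2(B_a)$, and let $\mathbb K$ be the compression of $R_{i\delta}$ to $\mathcal K$. Define $\Gamma:H^1(\R^\theta)\to\mathcal K$ by $(\Gamma u)(x)=\delta^{(\theta-1)/2}u(\delta x)$. If $I+\mathbb K\mathbb V$ is invertible, then the resolvent identity and scaling give
\begin{equation}\label{eq_resV}
(D+V_\delta-i)^{-1}=R_i-(\Gamma R_{-i})^*\,\mathbb T\,\Gamma R_i,\qquad\mathbb T=\mathbb V(I+\mathbb K\mathbb V)^{-1}.
\end{equation}

\textit{Step~3.} Let $\mathfrak J:\ell^2(Y;\C^N)\to\mathcal K$ map a family of vectors to the function with these constant values on the balls. We show that, for small $\delta$, the operator $\mathbb T$ exists, is bounded uniformly in $\delta$, and satisfies
\begin{equation}\label{eq_Tmatrix}
\|\mathfrak J^*\mathbb T\mathfrak J-q\mathcal M_\delta^{-1}q^*\|\le C\kappa+o(1).
\end{equation}
Let $\mathbb K_0$ be the direct sum of the operators $G$ on the balls $B_a$. Let $\mathcal N$ have the kernel $G_0(x-y)-G_0(a-b)$ on $B_a\times B_b$ for $a\ne b$, and zero diagonal blocks. By \eqref{eq_G}, the convergence $G_{i\delta}\to G_0$, and the remark after \eqref{eq_sum},
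\[
\mathbb K=\mathbb K_0+\mathbb G+o(1),\qquad\text{where}\quad\mathbb G=\mathfrak J\mathcal G\mathfrak J^*+\mathcal N,\quad\|\mathbb G\|\le C .
\]
With $t=\bigoplus_at_{V_a}$ we have
\begin{equation}\label{eq_factor}
I+(\mathbb K_0+\mathbb G)\mathbb V=(I+\mathbb Gt)(I+\mathbb K_0\mathbb V).
\end{equation}

Let $\Pi$ be the orthogonal projection in $\mathcal K$ onto the solutions of $Du=0$. Then $\Pi\mathfrak J=\mathfrak J$. Moreover $\mathbb G=\Pi\mathbb G\Pi$, because $\mathcal N$ is self-adjoint and maps into $\ran\Pi$. Define $\mathcal L:\mathcal K\to\ell^2(Y)$ by $(\mathcal Lu)_a=\ell_a(\Pi u)$. By interior estimates, $\|\mathcal L\|$ has a bound which depends only on $\kappa$. With $\mu=\operatorname{diag}(\mu_a)$, $\widehat t=\Pi t\Pi$, and $t'=\mathcal L^*\mu^{-1}\mathcal L$, the estimate \eqref{eq_res} says that $\|\widehat t-t'\|\le\kappa'$.

By the definitions of charge and field, $\mathcal L\mathfrak J=q^*$ and
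\[
(\mathcal L\mathcal N\mathcal L^*)_{ba}=\ell_b(g_{\ell_a})-\langle G_0(b-a)q_a,q_b\rangle,\qquad a\ne b .
\]
Hence \eqref{eq_coupling}, \eqref{eq_sum}, and \eqref{eq_T} show that
\[
\mathcal M':=\mu+\mathcal L\mathbb G\mathcal L^*\quad\text{satisfies}\quad\|\mathcal M'-\mathcal M_\delta\|\le C\kappa .
\]
For small $\kappa$ it follows from Proposition~\ref{prop_discr} that $\mathcal M'$ is invertible and that $\|(\mathcal M')^{-1}-\mathcal M_\delta^{-1}\|\le C\kappa$. A direct computation gives
\[
(I+\mathbb Gt')^{-1}=I-\mathbb G\mathcal L^*(\mathcal M')^{-1}\mathcal L,\qquad t'(I+\mathbb Gt')^{-1}=\mathcal L^*(\mathcal M')^{-1}\mathcal L .
\]
The operators in these formulas have bounds which depend only on $\kappa$. We can therefore fix $\kappa'$ so small that $I+\mathbb G\widehat t$ has an inverse bounded uniformly in $\delta$, and
\begin{equation}\label{eq_that}
\|\widehat t(I+\mathbb G\widehat t)^{-1}-\mathcal L^*(\mathcal M')^{-1}\mathcal L\|\le\kappa .
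\end{equation}

With $\kappa'$ fixed, the operators $\mathbb V$, $t$, and $(I+\mathbb K_0\mathbb V)^{-1}$ are bounded uniformly in $\delta$ by Proposition~\ref{prop_res}. The operator $I+\mathbb Gt$ is triangular with respect to $\ran\Pi\oplus\ker\Pi$, with diagonal blocks $I+\mathbb G\widehat t$ and $I$. So it has a uniformly bounded inverse, and $\Pi t(I+\mathbb Gt)^{-1}\Pi=\widehat t(I+\mathbb G\widehat t)^{-1}$. By \eqref{eq_factor}, $\mathbb T$ exists for small $\delta$ and equals $t(I+\mathbb Gt)^{-1}+o(1)$. Now \eqref{eq_Tmatrix} follows from \eqref{eq_that} and $\mathcal L\mathfrak J=q^*$.

\textit{Step~4.} It remains to treat the outer factors in \eqref{eq_resV}. For $u\in H^1(\R^\theta)$ let $\overline u_a$ be the mean of $u$ over $B(\delta a,4\delta)$, and put $(Su)_a=\delta^{(\theta-1)/2}\overline u_a$. The scaled Poincar\'e and trace inequalities read
\[
\delta^{-1}\|u-\overline u_a\|^2_{L^2(B(\delta a,4\delta))}+\|\tr u-\overline u_a\|^2_{L^2(\Sigma_a)}\le C\delta\|\nabla u\|^2_{L^2(B(\delta a,4\delta))} .
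\]
Note that $(q^*Su)_a=\langle\overline u_a,f_a\rangle_{L^2(\Sigma)}$. Summing over $a$ gives $\|Su\|\le C\|u\|_{H^1}$ and
\[
\|\Gamma u-\mathfrak JSu\|+\|q^*Su-P_\delta\mathbf F\tr u\|\le C\delta^{1/2}\|u\|_{H^1}.
\]
Since $\tr R_{\pm i}=\Phi_{\mp i}^*$, we conclude from \eqref{eq_Tmatrix} that
\[
\big\|(\Gamma R_{-i})^*\,\mathbb T\,\Gamma R_i-\Phi_i\mathbf F^*\mathcal M_\delta^{-1}P_\delta\mathbf F\Phi_{-i}^*\big\|\le C\kappa+o(1).
\]
By \eqref{eq_resV} this is \eqref{eq_goal}.
\end{proof}

\appendix
\section{Reduction to electrostatic, Lorentz scalar, and magnetic potentials}\label{sec_app}

Here we prove the reduction used in the proof of Theorem~\ref{theo_main}. It rests on the classical averaging principle that rapid oscillations produce an effective potential at second order.

\begin{proposition}\label{prop_physical}
Let $U\subset\R^\theta$ be open and let $V\in C_0^\infty(U;\C^{N\times N})$ be Hermitian. Then $H+V$ is a norm resolvent limit of operators $H+\eta I_N+\tau\beta+\alpha\cdot A$ with real $\eta,\tau,A_j\in C_0^\infty(U)$.
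\end{proposition}

\begin{proof}
For $\theta=2$ every Hermitian matrix has this form, so let $\theta=3$. Call a real vector space $\mathcal W$ of Hermitian matrices \emph{admissible} if the assertion holds for all $V\in C_0^\infty(U;\mathcal W)$. We claim that if $\mathcal W$ is admissible and $W_1,W_2\in\mathcal W$, then $\mathcal W+\R\,i(W_2\alpha_jW_1-W_1\alpha_jW_2)$ is admissible.

Let $V\in C_0^\infty(U;\mathcal W)$ and $Z=f_1W_1+if_2W_2$ with real $f_1,f_2\in C_0^\infty(U)$. For $s\ge1$ write $e_\pm=e^{\pm isx_j}$ and put
\[
V_s=s^{1/2}(e_+Z+e_-Z^*)\in C_0^\infty(U;\mathcal W),
\]
\[
Y_s=-s^{-1/2}\alpha_j(e_+Z-e_-Z^*)+\tfrac1{2s}\alpha_j\big(e_+^2Z\alpha_jZ+e_-^2Z^*\alpha_jZ^*\big).
\]
The product rule gives, for $u\in H^1(\R^3)$,
\[
\big\|(H+V+V_s-i)(I+Y_s)u-(H+V+V_{\rm eff}-i)u\big\|\le Cs^{-1/2}\|u\|_{H^1},
\]
where
\[
V_{\rm eff}=Z\alpha_jZ^*-Z^*\alpha_jZ=2if_1f_2(W_2\alpha_jW_1-W_1\alpha_jW_2).
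\]
Taking $u=(H+V+V_{\rm eff}-i)^{-1}f$ shows that $H+V+V_s\to H+V+V_{\rm eff}$ in the norm resolvent sense as $s\to\infty$. This proves the claim.

The span of $I_4,\alpha_1,\alpha_2,\alpha_3,\beta$ is admissible. By the claim we may adjoin $iW_2\alpha_jW_1$ whenever $W_2\alpha_jW_1$ is anti-Hermitian. Taking $W_1=I_4$ yields the Hermitian multiples of all products of two distinct Dirac matrices. Taking for $W_2,\alpha_j,W_1$ three distinct Dirac matrices yields those of all products of three. Finally, $W_1=I_4$, $W_2=i\beta\alpha_1\alpha_2$, and $j=3$ yield the product of all four. The sixteen matrices obtained in this way span the Hermitian $4\times4$ matrices.
\end{proof}

\end{document}
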